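\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Yd}{\mathcal{Y}^{(\mathrm d)}}
\newcommand{\Ya}{\mathcal{Y}^{(\mathrm a)}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ran}{\mathcal{R}}
\newcommand{\MF}{\mathcal{M}_F(\mathbb{R}^d)}
\newcommand{\mud}{\mu_{\mathrm d}}
\newcommand{\mua}{\mu_{\mathrm a}}
\newcommand{\ct}{\tilde{c}}
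\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{The occupation measure of on/off super-Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buckland and Jacobi used an on/off Brownian snake to couple the ranges of on/off super-Brownian motion and super-Brownian motion. We give a short proof of their theorem which needs neither a snake nor a particle approximation. An exponential martingale shows that dormancy does not change the law of the total active occupation measure, and the range is the support of this measure. The argument applies to the dormant and active components separately. It also recovers their theorems on the support and on the expected total mass.
\end{abstract}

{\small\noindent\textbf{\textit{MSC2020 subject classification:}} Primary: 60J68; Secondary: 60G44, 60G57, 60J80, 28A78}

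\section{Introduction}\label{sec:intro}

Super-Brownian motion (SBM) describes a large population of small particles which diffuse in $\R^d$ and undergo fast critical branching, see e.g.\ Etheridge \cite{Eth}. On/off super-Brownian motion (ooSBM), introduced by Blath and Jacobi \cite{BlJ}, adds dormancy to this model. Active particles fall asleep at rate $c$ and wake up at rate $\ct$, and while asleep they neither move nor branch. Since sleep only delays a particle, Blath and Jacobi conjectured that ooSBM and SBM have the same range. They also conjectured that the support of ooSBM grows with time \cite[Remark 1.13]{BlJ}.

Both questions were settled by Buckland and Jacobi \cite{BuJ}, whose proof is the only earlier one that we know of. Building on Le Gall \cite{LG} and on Bertoin, Le Gall and Le Jan \cite{BLL}, they construct a Brownian snake which carries a subordinator, embed branching particle systems in it, prove that these converge to exit measures, and then describe the supports of the exit measures through downcrossings. Our purpose is to deduce their main theorem on the range, and its two companion theorems, directly from the equations that characterise ooSBM.

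We first fix notation. Let $\MF$ be the space of finite measures on $\R^d$ with the weak topology, and write $\ip{\nu}{f}=\int f\,d\nu$ and $\norm{\nu}=\nu(\R^d)$. Let $(P_t)_{t\ge0}$ be the semigroup of standard Brownian motion, and let $C_b^\infty$ be the space of smooth functions on $\R^d$ which are bounded together with each of their derivatives. The following characterisation is the only fact about ooSBM that we quote.

\begin{proposition}[Characterisation of ooSBM, {\cite[Theorems 1.3, 1.5 and 1.6]{BlJ}}]\label{prop:char}
Let $\gamma,c,\ct>0$. The scaling limit $\mathrm{ooSBM}(\gamma,c,\ct)$ of on/off branching Brownian motion is a time-homogeneous Markov process $(\Yd_t,\Ya_t)_{t\ge0}$ in $\MF^2$ with continuous paths. If it starts from $(\mud,\mua)$ and $g,f\ge0$ are bounded Borel functions, then
\begin{equation}\label{eq:laplace}
\E\exp\big(-\ip{\Yd_t}{g}-\ip{\Ya_t}{f}\big)=\exp\big(-\ip{\mud}{g_t}-\ip{\mua}{f_t}\big),
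\end{equation}
where $g_t,f_t$ are bounded on $[0,T]\times\R^d$ for every $T$ and solve
\begin{equation}\label{eq:evolution}
g_t=g+\ct\int_0^t(f_s-g_s)\,ds,\qquad
f_t=P_tf+\int_0^tP_{t-s}\Big(c(g_s-f_s)-\frac\gamma2f_s^2\Big)\,ds.
\end{equation}
\end{proposition}

For $c=0$ and $\mud=0$ these equations become the usual characterisation of $\mathrm{SBM}(\gamma)$. If $\X$ is an $\mathrm{SBM}(\gamma)$, we may therefore regard the pair $(0,\X)$ as the case $c=0$, $\mud=0$ of Proposition \ref{prop:char}. We use the same notion of range as \cite{BuJ,LG}.

\begin{definition}[Support and range]\label{def:range}
The \emph{support} $\supp(\nu)$ of a Borel measure $\nu$ on $\R^d$ is the complement of its largest open null set. The \emph{range} of a measure-valued process $\W$ is
\[
\Ran(\W)=\bigcup_{\delta>0}\overline{\bigcup_{t\ge\delta}\supp(\W_t)}.
\]
\end{definition}

We write $\dim$ for Hausdorff dimension. We need two classical properties of ordinary SBM, both of which are also inputs in \cite{BuJ}. The first is a weak form of the modulus of continuity of Dawson, Iscoe and Perkins \cite[Theorem 1.1]{DIP}. For the second, see \cite{DIP} or \cite[Chapter IV]{LG}.

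\begin{proposition}[The support and the range of SBM]\label{prop:sbm}
Let $\X$ be an $\mathrm{SBM}(\gamma)$ started from a non-zero $\mu\in\MF$. Then the following hold a.s.
\begin{enumerate}
\item For every $\varepsilon>0$ there is $\delta>0$ such that $\supp(\X_t)\subseteq\{x:\dist(x,\supp(\mu))\le\varepsilon\}$ for all $t\le\delta$.
\item $\dim(\Ran(\X))=4\wedge d$.
\end{enumerate}
\end{proposition}

For the three theorems below, fix $d\ge1$, $\gamma,c,\ct>0$ and $\mud,\mua\in\MF$ with $\mu\coloneqq\mud+\mua\ne0$. Let $(\Yd,\Ya)$ be an $\mathrm{ooSBM}(\gamma,c,\ct)$ started from $(\mud,\mua)$, let $\X$ be an $\mathrm{SBM}(\gamma)$ started from $\mu$, and put
\[
\Y_t\coloneqq\Yd_t+\Ya_t,\qquad
d_*\coloneqq\dim(\supp(\mud))\vee\dim(\supp(\mua))\vee(4\wedge d).
\]

\begin{theorem}[The range of ooSBM]\label{thm:range}
The processes $(\Yd,\Ya)$ and $\X$ can be defined on one probability space so that a.s.
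\[
\Ran(\Yd)=\Ran(\Ya)=\supp(\mud)\cup\supp(\mua)\cup\Ran(\X).
\]
In particular, $\Ran(\Yd)\cup\Ran(\Ya)$ has the law of the set on the right. It is a.s.\ closed and of dimension $d_*$.
\end{theorem}

\begin{theorem}[The support of ooSBM]\label{thm:support}
Almost surely, the sets $\supp(\Y_t)=\supp(\Yd_t)\cup\supp(\Ya_t)$ increase with $t\in[0,\infty)$, and for all $t>0$
\[
\supp(\Y_t)=\supp(\Yd_t)=\overline{\bigcup_{0\le s\le t}\supp(\Ya_s)},
\qquad \dim(\supp(\Y_t))=d_*.
\]
\end{theorem}

\begin{remark}[The two components]
In \cite{BuJ}, the range coupling, the monotonicity and the dimension formulae are proved for the union of the two components. The authors expected them to extend to the dormant component, but not to the active one. Theorems \ref{thm:range} and \ref{thm:support} confirm the extension to the dormant component, and show that the statement about the range holds for the active component too.
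\end{remark}

\begin{theorem}[Expected total masses]\label{thm:mass}
For every $t\ge0$,
\[
\E\norm{\Yd_t}=\frac{c\norm{\mu}+(\ct\norm{\mud}-c\norm{\mua})e^{-(c+\ct)t}}{c+\ct},\qquad
\E\norm{\Ya_t}=\frac{\ct\norm{\mu}-(\ct\norm{\mud}-c\norm{\mua})e^{-(c+\ct)t}}{c+\ct}.
\]
\end{theorem}

\subsection{Idea of the proof and structure of the paper}

We work with the occupation measures
\[
\J_t\coloneqq\int_0^t\Ya_s\,ds,\qquad \K_t\coloneqq\int_0^t\X_s\,ds,\qquad 0\le t\le\infty.
\]
Switching between the two states moves no mass in space. If both components are tested against the same function, the switching terms therefore cancel, and $(\Y,\J)$ satisfies exactly the same martingale identity as $(\X,\K)$. We record this in Section \ref{sec:mart}, along with a formula for $\Yd$ in terms of $\Ya$. In Section \ref{sec:occ} we show that the identity determines the law of $\J_\infty$, so that we can couple the processes with $\J_\infty=\K_\infty$. In Section \ref{sec:range} we identify all three sets in Theorem \ref{thm:range} with the support of this one measure. Testing the same identity against $e^{i\xi\cdot x}$ gives the dimension in Theorem \ref{thm:support}, and constant test functions give Theorem \ref{thm:mass} in Section \ref{sec:moments}. We do not reprove the snake representation of \cite{BuJ}. It carries genealogical information which our coupling lacks, but which these theorems do not require.

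The tools are classical. The study of the range of SBM through its occupation measure and a semilinear elliptic equation is due to Iscoe \cite{I86,I88}. The formula for $\Yd$ is a measure-valued version of the delay representation of a seed bank in Blath, Hammer and Nie \cite{BHN}, and \cite[Section 1.4]{BlJ} suggests that such a representation should help to explain the growth of the support. Bounding a dimension from below by the energy of an occupation measure is the method of \cite[Theorem IV.7]{LG}, and is also used in \cite{BuJ}. What we add is the identity in law of $\J_\infty$ and $\K_\infty$ (Proposition \ref{prop:law}) and the pathwise description of the support (Proposition \ref{prop:supp}).

\section{Construction of the martingales}\label{sec:mart}

In this section we also allow the case $c=0$, $\mud=0$, so that every statement applies to $(\X,\K)$ in place of $(\Y,\J)$. We write $[M]$ for the quadratic variation of $M$. A martingale problem for ooSBM is already given in \cite{BlJ}. To fix the constants and the class of test functions, we include the standard derivation from the Laplace functional, see e.g.\ Dawson \cite[Section 6.1]{Daw}.

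\begin{lemma}[Martingale problem]\label{lem:mp}
For $g,f\in C_b^\infty$ let
\begin{gather*}
Z_t=\ip{\Yd_t}{g}+\ip{\Ya_t}{f},\qquad q_t=\gamma\ip{\Ya_t}{f^2},\\
b_t=\ip{\Yd_t}{\ct(f-g)}+\ip{\Ya_t}{\tfrac12\Delta f+c(g-f)}.
\end{gather*}
Then $Z_t-Z_0-\int_0^tb_s\,ds$ is a continuous local martingale with quadratic variation $\int_0^tq_s\,ds$.
\end{lemma}

\begin{proof}
Suppose first that $g,f\ge1$. By \eqref{eq:evolution}, $g_t\to g$ and $f_t\to f$ uniformly as $t\downarrow0$, and hence also
\[
\frac{g_t-g}{t}\to\ct(f-g),\qquad \frac{f_t-f}{t}\to\frac12\Delta f+c(g-f)-\frac\gamma2f^2
\]
uniformly. So \eqref{eq:laplace} gives $t^{-1}\E(e^{-Z_t}-e^{-Z_0})\to(\frac12q_0-b_0)e^{-Z_0}$ for every initial state. For small $t$ we have $g_t,f_t\ge\frac12$, so this quotient is at most $C\norm{\mu}e^{-\norm{\mu}/2}\le 2C$ in absolute value, with $C$ independent of the initial state. By Dynkin's formula,
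\[
e^{-Z_t}-\int_0^t\big(\tfrac12q_s-b_s\big)e^{-Z_s}\,ds
\]
is a martingale. Thus $e^{-Z}$, and with it $Z$, is a continuous semimartingale. Write $Z=Z_0+M+B$, with $M$ a local martingale and $B$ of finite variation. Comparing the last display with It\^o's formula for $e^{-Z}$, and then doing the same for the pair $(2g,2f)$, we obtain
\[
B_t-\tfrac12[M]_t=\int_0^t\big(b_s-\tfrac12q_s\big)\,ds,\qquad
2B_t-2[M]_t=\int_0^t(2b_s-2q_s)\,ds.
\]
Hence $B_t=\int_0^tb_s\,ds$ and $[M]_t=\int_0^tq_s\,ds$. A general pair $(g,f)$ is a difference of two pairs bounded below by $1$, so linearity and polarisation complete the proof.
\end{proof}

From now on we use only two special cases of the lemma.

\begin{proposition}[The combined population and the dormant component]\label{prop:two}
For every $f\in C_b^\infty$ there is a continuous square-integrable martingale $M(f)$, started at $0$, such that
\begin{equation}\label{eq:sum}
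\ip{\Y_t}{f}=\ip{\mu}{f}+\tfrac12\ip{\J_t}{\Delta f}+M_t(f),\qquad [M(f)]_t=\gamma\ip{\J_t}{f^2}.
\end{equation}
Moreover, a.s.\ for all $0\le r\le t$,
\begin{equation}\label{eq:dormant}
\Yd_t=e^{-\ct(t-r)}\Yd_r+c\int_r^te^{-\ct(t-s)}\Ya_s\,ds.
\end{equation}
\end{proposition}

\begin{proof}
Taking $g=f$ in Lemma \ref{lem:mp} gives \eqref{eq:sum} with a local martingale $M(f)$. In particular $\norm{\Y_t}=\norm{\mu}+M_t(1)$ is a non-negative local martingale, hence a supermartingale, and so
\begin{equation}\label{eq:meanJ}
\E\norm{\J_t}\le t\norm{\mu}.
\end{equation}
Therefore $\E[M(f)]_t<\infty$ for all $t$, and $M(f)$ is a square-integrable martingale.

Taking $f=0$ instead gives a local martingale with zero quadratic variation, so that
\begin{equation}\label{eq:ode}
\ip{\Yd_t}{g}=\ip{\mud}{g}+\int_0^t\big(c\ip{\Ya_s}{g}-\ct\ip{\Yd_s}{g}\big)\,ds.
\end{equation}
Solving this linear equation for each $g$ in a countable measure-determining subset of $C_b^\infty$ yields \eqref{eq:dormant}.
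\end{proof}

The second assertion of the next lemma is known \cite[Theorem 1.10]{BlJ}, but it comes with the first at no extra cost.

\begin{lemma}\label{lem:finite}
Almost surely, $\norm{\J_\infty}<\infty$ and $\norm{\Y_t}\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
The non-negative continuous martingale $\norm{\Y_t}$ has a finite limit a.s. Its total quadratic variation $\gamma\norm{\J_\infty}$ is therefore finite a.s.\ \cite[Proposition V.1.8]{RY}. By \eqref{eq:dormant} with $r=0$, we have $\int_0^\infty\norm{\Yd_t}\,dt=(\norm{\mud}+c\norm{\J_\infty})/\ct<\infty$. Thus $\int_0^\infty\norm{\Y_t}\,dt<\infty$, and the limit must be $0$.
\end{proof}

\section{Identification of the occupation measures of ooSBM and SBM}\label{sec:occ}

We compute the Laplace functional of $\J_\infty$ by inserting the following function into \eqref{eq:sum}. Only its existence is needed.

\begin{lemma}\label{lem:pde}
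For every non-negative $\phi\in C_b^\infty$ there is a non-negative $u\in C_b^\infty$ such that
\begin{equation}\label{eq:pde}
\tfrac12\Delta u+\phi=\tfrac\gamma2u^2.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\lambda>0$ with $\phi\le\gamma\lambda^2/2$, and define
\[
Gh=\int_0^\infty e^{-\gamma\lambda t}P_th\,dt,\qquad Tv=G\big(\phi+\gamma\lambda v-\tfrac\gamma2v^2\big).
\]
On $[0,\lambda]$, the function $z\mapsto\gamma\lambda z-\frac\gamma2z^2$ increases from $0$ to $\gamma\lambda^2/2$. So $T$ is an order-preserving map from the set of Borel functions $\R^d\to[0,\lambda]$ to itself. By monotone convergence, $T^n0$ increases to a fixed point $u=Tu$.

Since $\norm{\nabla P_th}_\infty\le Ct^{-1/2}\norm{h}_\infty$, the operator $G$ maps bounded Borel functions into $C_b^1$. It commutes with derivatives, so it also maps $C_b^k$ into $C_b^{k+1}$. By induction $u\in C_b^\infty$. Applying $\gamma\lambda-\frac12\Delta$, which inverts $G$, to $u=Tu$ gives \eqref{eq:pde}.
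\end{proof}

\begin{proposition}[The law of the total occupation measure]\label{prop:law}
The random finite measures $\J_\infty$ and $\K_\infty$ have the same law.
\end{proposition}

\begin{proof}
Let $\phi$ and $u$ be as in Lemma \ref{lem:pde}. By \eqref{eq:sum} and \eqref{eq:pde},
\[
\exp\big(-\ip{\Y_t}{u}-\ip{\J_t}{\phi}\big)=e^{-\ip{\mu}{u}}\exp\big(-M_t(u)-\tfrac12[M(u)]_t\big).
\]
The right-hand side is a local martingale and the left-hand side lies in $[0,1]$, so this is a bounded martingale. By Lemma \ref{lem:finite} it converges to $e^{-\ip{\J_\infty}{\phi}}$. Hence
\[
\E\, e^{-\ip{\J_\infty}{\phi}}=e^{-\ip{\mu}{u}}.
\]
The same calculation, with the same function $u$, applies to $(\X,\K)$ and gives $\E\,e^{-\ip{\K_\infty}{\phi}}=e^{-\ip{\mu}{u}}$. The two Laplace functionals thus agree at every non-negative $\phi\in C_b^\infty$, and these values determine the law of a random finite measure.
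\end{proof}

\begin{corollary}[The coupling]\label{cor:coupling}
There is a coupling of $(\Yd,\Ya)$ and $\X$ under which $\J_\infty=\K_\infty$ a.s.
\end{corollary}

\begin{proof}
The spaces $\MF$ and $C([0,\infty),\MF)$ are Polish, so there is a regular conditional law $Q(\nu,\cdot)$ of $\X$ given $\K_\infty=\nu$. Sample $(\Yd,\Ya)$, and then sample a path $\X'$ from $Q(\J_\infty,\cdot)$. By Proposition \ref{prop:law}, the pair $(\J_\infty,\X')$ has the law of $(\K_\infty,\X)$. So $\X'$ is an $\mathrm{SBM}(\gamma)$ started from $\mu$, and $\int_0^\infty\X'_s\,ds=\J_\infty$ a.s.
\end{proof}

\section{Range coupling and support results}\label{sec:range}

We now prove Theorems \ref{thm:range} and \ref{thm:support}. A deterministic observation links occupation measures to ranges.

\begin{lemma}\label{lem:det}
Let $\W:[0,\infty)\to\MF$ be continuous and let $I\subseteq[0,\infty)$ be an interval of positive length. Then
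\[
\supp\Big(\int_I\W_s\,ds\Big)=\overline{\bigcup_{s\in I}\supp(\W_s)}.
\]
\end{lemma}

\begin{proof}
Given an open set $U$, choose a continuous $h:\R^d\to[0,1]$ with $\{h>0\}=U$. The function $s\mapsto\ip{\W_s}{h}$ is continuous and non-negative, so its integral over $I$ vanishes if and only if $\W_s(U)=0$ for all $s\in I$. The two closed sets in the statement are therefore disjoint from the same open sets.
\end{proof}

The next result rests on a simple observation. In a region which holds no active mass during some time interval, \eqref{eq:sum} says that the dormant mass is constant, while \eqref{eq:dormant} says that it decays. It must therefore be zero.

\begin{proposition}[The support in terms of the occupation measure]\label{prop:supp}
Almost surely, for all $0\le r<t<\infty$,
\[
\supp(\mu)\subseteq\supp(\Y_t)=\supp(\Yd_t)=\supp(\J_t)=\supp(\J_t-\J_r).
\]
\end{proposition}

\begin{proof}
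Since $c>0$, formula \eqref{eq:dormant} on $[0,t]$ gives $\supp(\Yd_t)=\supp(\mud)\cup\supp(\J_t)$. By Lemma \ref{lem:det}, $\supp(\J_t)$ contains $\supp(\mua)$ and $\supp(\Ya_t)$. Hence
\[
\supp(\mu)\subseteq\supp(\Y_t)=\supp(\Yd_t)\qquad\text{and}\qquad
\supp(\J_t-\J_r)\subseteq\supp(\J_t)\subseteq\supp(\Yd_t).
\]
It remains to prove that $\supp(\Yd_t)\subseteq\supp(\J_t-\J_r)$.

For each open ball $U$ with rational centre and radius, fix $f_U\in C_b^\infty$ which is positive on $U$ and vanishes, with all its derivatives, off $U$. Almost surely, each of the countably many martingales $M(f_U)$ is constant on every interval on which its quadratic variation is constant \cite[Proposition IV.1.13]{RY}. Work on this event, and suppose that $(\J_t-\J_r)(U)=0$. Then \eqref{eq:sum} gives $\ip{\Y_t}{f_U}=\ip{\Y_r}{f_U}$, and Lemma \ref{lem:det} gives $\Ya_s(U)=0$ for all $s\in[r,t]$. Together with \eqref{eq:dormant}, these imply
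\[
\ip{\Yd_r}{f_U}=\ip{\Yd_t}{f_U}=e^{-\ct(t-r)}\ip{\Yd_r}{f_U}.
\]
As $\ct(t-r)>0$, we conclude that $\Yd_t(U)=0$. The balls $U$ form a base of the topology, so the inclusion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
The support of an increasing limit of measures is the closure of the union of their supports. So Proposition \ref{prop:supp} and Lemma \ref{lem:det} show that a.s., for all $\delta>0$,
\begin{align*}
\overline{\bigcup_{t\ge\delta}\supp(\Yd_t)}&=\overline{\bigcup_{t\ge\delta}\supp(\J_t)}=\supp(\J_\infty),\\
\overline{\bigcup_{t\ge\delta}\supp(\Ya_t)}&=\overline{\bigcup_{t>\delta}\supp(\J_t-\J_\delta)}=\overline{\bigcup_{t>\delta}\supp(\J_t)}=\supp(\J_\infty).
\end{align*}
Thus $\Ran(\Yd)=\Ran(\Ya)=\supp(\J_\infty)$, and this is a closed set.

For SBM, Lemma \ref{lem:det} gives
\[
\supp(\K_\infty)=\overline{\bigcup_{t\ge0}\supp(\X_t)}\supseteq\supp(\mu)\cup\Ran(\X).
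\]
Conversely, a point $x\in\supp(\K_\infty)\setminus\Ran(\X)$ lies in $\overline{\bigcup_{t\le\delta}\supp(\X_t)}$ for every $\delta>0$. By Proposition \ref{prop:sbm}(1) it is at distance $0$ from $\supp(\mu)$, and so belongs to $\supp(\mu)$. Hence $\supp(\K_\infty)=\supp(\mu)\cup\Ran(\X)$ a.s.

Since $\supp(\mu)=\supp(\mud)\cup\supp(\mua)$, the coupling of Corollary \ref{cor:coupling} has the required property. The dimension of a finite union is the largest of the dimensions of its members, so Proposition \ref{prop:sbm}(2) gives the value $d_*$.
\end{proof}

For the dimension of the support at a finite time we need one more estimate.

\begin{lemma}\label{lem:energy}
For each $t>0$, we have $\dim(\supp(\J_t))\ge4\wedge d$ a.s.
\end{lemma}

\begin{proof}
For $\xi\in\R^d$ let $e_\xi(x)=e^{i\xi\cdot x}$ and $\widehat\nu(\xi)=\ip{\nu}{e_\xi}$. Applying \eqref{eq:sum} to the real and imaginary parts of $e_\xi$ gives
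\[
\tfrac12|\xi|^2\,|\widehat{\J}_t(\xi)|=\big|\widehat\mu(\xi)-\widehat{\Y}_t(\xi)+M_t(e_\xi)\big|
\le2\norm{\mu}+|M_t(1)|+|M_t(e_\xi)|.
\]
Each of the last two terms has second moment $\gamma\E\norm{\J_t}$, which is finite by \eqref{eq:meanJ}. Therefore $\E|\widehat{\J}_t(\xi)|^2\le C|\xi|^{-4}$, with $C$ independent of $\xi$.

Let $0<\alpha<4\wedge d$. The Fourier formula for the $\alpha$-energy \cite[Chapter 12]{Mat} reads
\[
\iint\frac{\J_t(dx)\J_t(dy)}{|x-y|^\alpha}=C_{d,\alpha}\int_{\R^d}|\widehat{\J}_t(\xi)|^2\,|\xi|^{\alpha-d}\,d\xi.
\]
(It holds for every finite measure, as one sees by writing $|x|^{-\alpha}$ as a mixture of Gaussians and using Tonelli's theorem.) The integral over $\{|\xi|\le1\}$ is finite because $|\widehat{\J}_t|\le\norm{\J_t}$ and $\alpha>0$. The integral over $\{|\xi|>1\}$ has finite expectation because $\alpha<4$. So $\J_t$ has finite $\alpha$-energy a.s., and $\J_t\ne0$ by Proposition \ref{prop:supp}. A set carrying a non-zero finite measure of finite $\alpha$-energy has dimension at least $\alpha$ \cite[Theorem 4.27]{MP}. Now let $\alpha\uparrow4\wedge d$ along a sequence.
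\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:support}]
By Proposition \ref{prop:supp}, a.s.\ for all $t>0$ we have $\supp(\Y_t)=\supp(\Yd_t)=\supp(\J_t)$. These sets increase with $t$ and contain $\supp(\Y_0)=\supp(\mu)$. By Lemma \ref{lem:det} they are equal to $\overline{\bigcup_{0\le s\le t}\supp(\Ya_s)}$.

Since $\supp(\J_t)\subseteq\supp(\J_\infty)=\Ran(\Yd)$, Theorem \ref{thm:range} gives $\dim(\supp(\J_t))\le d_*$. The reverse inequality holds a.s.\ for all rational $t>0$, by Lemma \ref{lem:energy} and the inclusion $\supp(\mu)\subseteq\supp(\J_t)$. By monotonicity it then holds for all $t>0$.
\end{proof}

\section{First moments of ooSBM}\label{sec:moments}

\begin{proof}[Proof of Theorem \ref{thm:mass}]
Let $m(t)=\E\norm{\Yd_t}$. By \eqref{eq:sum} with $f=1$, we have $\E\norm{\Ya_t}=\norm{\mu}-m(t)$. Taking expectations in \eqref{eq:ode} with $g=1$ then gives
\[
m'(t)=c\norm{\mu}-(c+\ct)m(t),\qquad m(0)=\norm{\mud}.
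\]
The solution is the first formula of the theorem, and subtracting it from $\norm{\mu}$ gives the second.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLL} J.~Bertoin, J.-F.~Le Gall and Y.~Le Jan. Spatial branching processes and subordination. \emph{Canad. J. Math.} 49 (1997), 24--54.

\bibitem{BHN} J.~Blath, M.~Hammer and F.~Nie. The stochastic Fisher--KPP equation with seed bank and on/off branching coalescing Brownian motion. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 11 (2023), 773--818.

\bibitem{BlJ} J.~Blath and D.~Jacobi. On/off super-Brownian motion: characterization, construction and long-term behaviour. arXiv:2307.10968 (2023).

\bibitem{BuJ} M.~Buckland and D.~Jacobi. The on/off Brownian snake. arXiv:2604.01852 (2026).

\bibitem{Daw} D.~A.~Dawson. Measure-valued Markov processes. In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XXI}, Lecture Notes in Math. 1541, Springer, 1993, 1--260.

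\bibitem{DIP} D.~A.~Dawson, I.~Iscoe and E.~A.~Perkins. Super-Brownian motion: path properties and hitting probabilities. \emph{Probab. Theory Related Fields} 83 (1989), 135--205.

\bibitem{Eth} A.~M.~Etheridge. \emph{An Introduction to Superprocesses}. American Mathematical Society, 2000.

\bibitem{I86} I.~Iscoe. A weighted occupation time for a class of measure-valued branching processes. \emph{Probab. Theory Related Fields} 71 (1986), 85--116.

\bibitem{I88} I.~Iscoe. On the supports of measure-valued critical branching Brownian motion. \emph{Ann. Probab.} 16 (1988), 200--221.

\bibitem{LG} J.-F.~Le Gall. \emph{Spatial Branching Processes, Random Snakes and Partial Differential Equations}. Birkh\"auser, 1999.

\bibitem{Mat} P.~Mattila. \emph{Geometry of Sets and Measures in Euclidean Spaces}. Cambridge University Press, 1995.

\bibitem{MP} P.~M\"orters and Y.~Peres. \emph{Brownian Motion}. Cambridge University Press, 2010.

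\bibitem{RY} D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian Motion}, third edition. Springer, 1999.

\end{thebibliography}

\end{document}
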